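# Perfect automorphism-invariant rings are semiprimary and have finite ideal length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guil Asensio and Srivastava proved that a left perfect, right automorphism-invariant ring is right self-injective. We show that perfectness on either side suffices. We also show that such a ring is semiprimary and satisfies both chain conditions on two-sided ideals. As consequences, the perfect and semiprimary forms of Faith's conjecture all reduce to the case of radical cube zero. Moreover, the conjecture holds whenever each residue division ring $D$ has dimension less than $|D|^{\aleph_0}$ over its own centre.

## 1. Introduction

Rings have an identity. Modules are right modules unless stated otherwise, and endomorphisms act on the left. We write $J=J(R)$ for the Jacobson radical, $E(M)$ for the injective hull, and $l(\cdot)$, $r(\cdot)$ for left and right annihilators in $R$.

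A module $M$ is *automorphism-invariant* if every automorphism of $E(M)$ maps $M$ into itself. A ring $R$ is *right automorphism-invariant* if $R_R$ is. Right self-injective rings have this property, as do rings satisfying the MacWilliams extension property for right linear codes of length one (see [GS22]). A ring is *right PF* (pseudo-Frobenius) if $R_R$ is an injective cogenerator. It is *QF* (quasi-Frobenius) if it is right self-injective and right artinian.

An ideal $I$ is *right T-nilpotent* if every sequence $a_1,a_2,\dots$ in $I$ satisfies $a_n\cdots a_1=0$ for some $n$. In that case every nonzero left module has a nonzero element killed by $I$. *Left T-nilpotence* is defined by $a_1\cdots a_n=0$ and has the same consequence for right modules. A semilocal ring is *right perfect*, *left perfect* or *semiprimary* if $J$ is right T-nilpotent, left T-nilpotent or nilpotent, respectively. Its *residue division rings* are the $D_i$ in $R/J\cong\prod M_{n_i}(D_i)$.

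### Previous results

Written for right modules, the main theorem of Guil Asensio and Srivastava is the following [GS22, Theorem 2.4 and Corollary 2.8].

> A left perfect, right automorphism-invariant ring is right self-injective, and indeed right PF.

They note that "PF" could be replaced by "QF" if *Faith's conjecture* were true. This conjecture says that a left or right perfect, right self-injective ring is QF. It remains open even for semiprimary rings [PD], and its perfect and semiprimary forms are treated as separate questions (see [FH] and [GSPK, Section 6]).

The conjecture holds for rings that are self-injective on both sides [Os, Ka]. A semiprimary right self-injective ring $R$ is also known to be QF under each of the following size restrictions:

- $R$ is countable (Lawrence [La]);
- $R/J$ is countable, or $|R/J|<|R|$ (Koike [Ko]);
- the simple modules are countably generated over the centre of $R$, or $R$ is an algebra over a field $K$ with $\dim_K R/J<|K|$ (Iovanov [Io1]).

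In a related direction, Iovanov [Io2] proved that a T-nilpotent radical of a semilocal profinite algebra is nilpotent.

### New results

**Theorem A.** *Let $R$ be a right automorphism-invariant ring that is left **or** right perfect. Then:*

1. *$R$ is right PF, and in particular right self-injective;*
2. *$R$ is semiprimary;*
3. *$R$ satisfies the ascending and descending chain conditions on two-sided ideals.*

The theorem of [GS22] is the left perfect case of (1). To our knowledge, the right perfect case of (1), and parts (2) and (3), are new even for right self-injective rings. Parts (1) and (2) rest on two results that do not assume perfectness.

**Theorem B.**

1. *Let $M$ be an automorphism-invariant module over any ring. If $J(\operatorname{End}M)$ is right T-nilpotent, then it is nilpotent.*
2. *A semilocal right automorphism-invariant ring with essential right socle is right PF.*

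We give two applications to Faith's conjecture. Write $Z(D)$ for the centre of $D$.

**Theorem C.** *Let $R$ be as in Theorem A. Suppose that every residue division ring $D$ of $R$ satisfies*
$$\dim_{Z(D)}D<|D|^{\aleph_0}.$$
*Then $R$ is QF. In particular, $R$ is QF if each $D$ has dimension less than $2^{\aleph_0}$ over its centre, for example if $R/J$ is commutative or satisfies a polynomial identity.*

Theorem C contains all the cases in the bulleted list above (Remark 5.1). It uses the centre of $D$, which may be far larger than the image of the centre of $R$.

**Theorem D.** *Let $R$ be as in Theorem A. There is a semiprimary right self-injective ring $R'$, with the same residue division rings and with $J(R')^3=0$, which is QF if and only if $R$ is. Hence the following statements are equivalent.*

- *Every left or right perfect, right automorphism-invariant ring is QF.*
- *Every semiprimary right self-injective ring with $J^3=0$ is QF.*

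We do not settle Faith's conjecture itself. Section 6 shows that T-nilpotence cannot be weakened to nilness in Theorem A, and that neither semilocality nor the socle condition can be dropped from Theorem B(2).

Besides textbook module theory and the Baire category theorem, we use two known results.

**(F1)** If $M$ is automorphism-invariant, then $J(\operatorname{End}M)$ consists of the endomorphisms with essential kernel. The quotient of $\operatorname{End}M$ by this ideal is von Neumann regular, and idempotents lift [GS13]. The quasi-injective case is due to Faith and Utumi [FU].

**(F2)** (Erdős–Kaplansky.) If $D$ is a division ring and $\kappa$ is an infinite cardinal, then $D^\kappa$ has dimension $|D|^\kappa$ as a left or right vector space [Ja, Chapter IX].

## 2. T-nilpotent radicals

**Lemma 2.1.** *Let $Q$ be a quasi-injective module, $\Gamma=\operatorname{End}Q$ and $I=J(\Gamma)$. If $I$ is left or right T-nilpotent, then the ascending chain*
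$$Q_n=\{q\in Q: I^nq=0\}\qquad(n\ge0)$$
*is eventually constant.*

*Proof.* Each $Q_n$ is a fully invariant submodule of $Q$, and $Q_0=0$. Put $N=\bigcup_nQ_n$ and $\Lambda=\operatorname{End}N$. By quasi-injectivity, restriction $\Gamma\to\Lambda$ is surjective. Thus $\Lambda$ preserves each $Q_n$, and
$$U_n=\{\lambda\in\Lambda:\lambda Q_n=0\}$$
is a descending chain of two-sided ideals with zero intersection.

Taking the $U_n$ as basic neighbourhoods of zero makes $\Lambda$ a metrizable topological ring. It is complete: a Cauchy sequence is eventually constant on each $Q_n$, and so converges to an endomorphism of $N$.

Let $\bar I$ be the image of $I$ in $\Lambda$. We claim that $\bar I$ is closed. Consider
$$H=\{\lambda\in\Lambda:\lambda Q_n\subseteq Q_{n-1}\text{ for all }n\ge1\}.$$
This is a closed ideal containing $\bar I$. Each $h\in H$ is locally nilpotent on $N$, so $1-h$ has inverse $\sum_{k\ge0}h^k$. Hence $H\subseteq J(\Lambda)$. On the other hand, $\Lambda/\bar I$ is a quotient of $\Gamma/I$, so it is regular by (F1). This gives $J(\Lambda)\subseteq\bar I$. Therefore $\bar I=H$, proving the claim.

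The product space $H^{\mathbb N}$ is thus completely metrizable. Suppose that $I$ is right T-nilpotent; in the other case, reverse the products below. Then $H^{\mathbb N}$ is the union of the closed sets
$$F_k=\{(a_1,a_2,\dots):a_k\cdots a_1=0\}\qquad(k\ge1).$$
By the Baire category theorem, some $F_k$ has nonempty interior. So there are $a_1,\dots,a_k\in H$ and $m\ge1$ such that
$$(a_k+u_k)\cdots(a_1+u_1)=0\qquad\text{for all }u_1,\dots,u_k\in H\cap U_m.$$
For such $u_i$, multilinearity gives
$$u_k\cdots u_1=\sum_{\epsilon\in\{0,1\}^k}(-1)^{k-\sum\epsilon_i}\,(a_k+\epsilon_ku_k)\cdots(a_1+\epsilon_1u_1)=0.$$
Since $H^m\subseteq H\cap U_m$, it follows that $H^{mk}=0$. That is, $I^{mk}N=0$, and so $N=Q_{mk}$. ∎

*Proof of Theorem B(1).* Put $E=E(M)$, $S=\operatorname{End}E$ and $\Delta=J(S)$. Let $Q=SM$. It is fully invariant in $E$, hence quasi-injective. Since $1+\Delta$ consists of automorphisms, $\Delta M\subseteq M$. Consequently
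$$\Delta Q=\Delta SM=\Delta M\subseteq M.$$

Every endomorphism of $M$ or of $Q$ extends to $E$. The extension has essential kernel exactly when the original map does. By (F1), restriction therefore maps $\Delta$ onto $J(\operatorname{End}M)$, and also onto $I=J(\operatorname{End}Q)$.

Let $\delta_1,\delta_2,\ldots\in\Delta$. By hypothesis, $\delta_n\cdots\delta_2M=0$ for some $n\geq 2$. Since $\delta_1Q\subseteq M$, we get $\delta_n\cdots\delta_1Q=0$. Thus $I$ is right T-nilpotent.

By Lemma 2.1, $Q_t=Q_{t+1}$ for some $t$. The left $\operatorname{End}Q$-module $Q/Q_t$ then has no nonzero element killed by $I$, so it is zero. Hence $\Delta^tQ=0$, and $J(\operatorname{End}M)^t=0$. ∎

## 3. Self-injectivity and nilpotence

The next proof uses the idea, from [GS22], of counting the simple modules in the socles of the indecomposable projectives.

*Proof of Theorem B(2).* By (F1), $R$ is semiperfect. Write $R_R=P_1\oplus\dots\oplus P_m$, where each $\operatorname{End}P_a$ is local. Then $E=E(R_R)=E_1\oplus\dots\oplus E_m$ with $E_a=E(P_a)$, and $R\cap E_a=P_a$.

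Let $a\ne b$, and extend a homomorphism $f:E_a\to E_b$ by zero to $E$. Then $f^2=0$, so $1+f$ is an automorphism. Hence
$$f(P_a)\subseteq P_b.\tag{3.1}$$

Suppose that $P_a$ and $P_b$, with $a\neq b$, contain isomorphic simple submodules. Extend an isomorphism and its inverse to $f:E_a\to E_b$ and $g:E_b\to E_a$. By (3.1), $gf$ restricts to an endomorphism $h$ of $P_a$, and $h$ fixes a nonzero element. So $1-h$ is not a unit, and therefore $h$ is a unit. Thus $P_a$ is isomorphic to a direct summand of $P_b$, which forces $P_a\cong P_b$.

Let $n$ be the number of isomorphism types among the $P_a$. There are also exactly $n$ types of simple module. The sets of simple types occurring in the socles of $n$ nonisomorphic $P_a$ are nonempty and pairwise disjoint. Hence each $\operatorname{Soc}P_a$ is a direct sum of copies of one simple module, and every simple module embeds in $R$.

We claim that $\operatorname{End}E_a$ is generated as a ring by its units. Note that $E_a=E(\operatorname{Soc}P_a)$.

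- If $\operatorname{Soc}P_a$ is simple, then $\operatorname{End}E_a$ is local and the claim is clear.
- Otherwise $\operatorname{Soc}P_a$ is a direct sum of $k$ isomorphic modules for some finite $k\ge2$. (Take $k=2$ if its length is infinite.) So $\operatorname{End}E_a$ is a ring of $k\times k$ matrices. The claim follows from the identities $\gamma e_{ij}=(1+\gamma e_{ij})-1$ and $\gamma e_{ii}=(\gamma e_{ij})e_{ji}$ for $i\ne j$.

An automorphism of $E_a$ extends by the identity to an automorphism of $E$, so it preserves $P_a$. By the claim, every endomorphism of $E_a$ preserves $P_a$. Together with (3.1), this shows that every endomorphism of $E$ preserves $R$. But each element of $E$ is the image of $1$ under some endomorphism of $E$. Hence $R=E$. An injective module containing every simple module is a cogenerator, so $R$ is right PF. ∎

The following facts are standard. We include the short proof.

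**Lemma 3.1.** *Let $R$ be a semilocal right PF ring with essential right socle $P$. Then $l(P)=J$ and $P=l(J)=r(J)$. Moreover, $l(J^n)=r(J^n)$ for all $n\ge1$.*

*Proof.* Since $R$ is semilocal, $P=l(J)$. A right ideal is essential exactly when it contains $P$, so (F1) gives $l(P)=J$. Since $R_R$ is a cogenerator, $r(l(I))=I$ for every right ideal $I$. Thus $r(J)=r(l(P))=P$.

If $l(J^n)=r(J^n)$, then for $x\in R$,
$$xJ^{n+1}=0\iff JxJ^n=0\iff J^{n+1}x=0.$$
The first equivalence applies $l(J)=r(J)$ to $xJ^n$, and the second applies the inductive hypothesis to $Jx$. ∎

*Proof of Theorem A(1) and (2).* If $R$ is right perfect, apply Theorem B(1) to $M=R_R$. It shows that $J$ is nilpotent, so $R$ is also left perfect.

We may therefore assume that $R$ is left perfect. Its right socle is then essential, so $R$ is right PF by Theorem B(2). Lemma 2.1, applied to $Q=R_R$, gives $r(J^t)=r(J^{t+1})$ for some $t\geq 1$. By Lemma 3.1, $l(J^t)=l(J^{t+1})$. So the right module $R/l(J^t)$ has no nonzero element killed by $J$. As $J$ is left T-nilpotent, this module is zero. Hence $J^t=0$. ∎

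## 4. Chain conditions on ideals

The properties of being semiprimary, right PF and QF are Morita invariant. So are the lattice of ideals and the residue division rings. To prove Theorems A(3), C and D, we may therefore assume throughout Sections 4 and 5 that **$R$ is a basic semiprimary right PF ring**.

Comparing the cardinality of a module with that of its dual is a method used on this problem in [Os], [Ko] and [Io1]. Here we apply it to chains of sub-bimodules.

### The duality

Let $1=e_1+\dots+e_n$ be a decomposition into orthogonal primitive idempotents. Put
$$A=R/J=D_1\times\dots\times D_n,\qquad P=\operatorname{Soc}(R_R).$$
By Lemma 3.1, $P$ is an $A$-bimodule. Left multiplication $R\to\operatorname{End}(P_R)$ is onto by injectivity and has kernel $J$. So
$$A\cong\operatorname{End}(P_A).\tag{4.1}$$

The modules $e_iR$ are the injective hulls of the $n$ simple modules. Hence there is a permutation $\pi$ such that $Pe_j=e_{\pi(j)}P$, and this is a one-dimensional right $D_j$-space. By (4.1), its endomorphism ring is $D_{\pi(j)}$.

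For an $A$-bimodule $X$, define the $A$-bimodule
$$X^*=\operatorname{Hom}(X_A,P_A),\qquad(afb)(x)=af(bx).$$
This contravariant functor is exact, and $X^*\ne0$ whenever $X\ne0$.

Say that $X$ has *type* $(i,j)$ if $X=e_iXe_j$. Every $A$-bimodule is the direct sum of its components of the various types. If $X$ has type $(i,j)$, then $X^*$ has type
$$\theta(i,j)=(\pi(j),i),$$
and $\theta$ is a permutation of the finite set of types. If, in addition, $X$ has right dimension $\kappa$ over $D_j$, then
$$|X^*|=|D_j|^\kappa\ge|X|.\tag{4.2}$$

**Lemma 4.1.** *Let $Y$ be an $A$-bimodule of type $(i,j)$ with an infinite strictly ascending chain of sub-bimodules. Then $|Y^{**}|>|Y^*|$.*

*Proof.* Let $0=Y_0\subsetneq Y_1\subsetneq\cdots$ be such a chain. Restriction maps $Y^*$ onto
$$\Big(\bigcup_sY_s\Big)^*=\varprojlim_s Y_s^*.$$
The transition maps are surjective, so they split as maps of right $D_i$-spaces. As a right $D_i$-space, the limit is therefore isomorphic to $\prod_s(Y_{s+1}/Y_s)^*$. Every factor is nonzero, so this product contains a copy of $D_i^{\mathbb N}$.

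By (F2), the right $D_i$-dimension $\mu$ of $Y^*$ is at least $|D_i|^{\aleph_0}$. Hence $|Y^*|=\mu$. Applying (4.2) to $Y^*$ gives $|Y^{**}|=|D_i|^\mu>\mu$. ∎

For $R$-bimodules $X$ and $Y$, write $X\sim Y$ if they have finite filtrations by sub-bimodules with the same factors, up to isomorphism and order. By the Schreier refinement theorem, $\sim$ is an equivalence relation. Equivalent bimodules have the same cardinality and the same length in $\mathbb N\cup\{\infty\}$. Among $A$-bimodules, the relation is preserved by the exact functors $X\mapsto X^*$ and $X\mapsto e_iXe_j$.

Choose $t$ with $J^t=0$, and put $G=\bigoplus_{s=0}^{t-1}J^s/J^{s+1}$.

**Lemma 4.2.** $G\sim R\sim G^*$.

*Proof.* The first equivalence is clear. By self-injectivity, left multiplication induces a bimodule isomorphism
$$l(J^{s+1})/l(J^s)\cong\operatorname{Hom}_R(J^s/J^{s+1},R)=(J^s/J^{s+1})^*.$$
The equality holds because every such homomorphism has image in $P$. So the chain of ideals $0=l(J^0)\subseteq\dots\subseteq l(J^t)=R$ shows that $R\sim G^*$. ∎

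*Proof of Theorem A(3).* Put $G_{(i,j)}=e_iGe_j$. Taking components of type $\theta(i,j)$ in $G^*\sim G$ gives
$$(G_{(i,j)})^*\sim G_{\theta(i,j)}.$$
Fix $X=G_{(i,j)}$. Since $\theta$ has finite order, the sequence $|X|,|X^*|,|X^{**}|,\dots$ is periodic. By (4.2) it is nondecreasing, so it is constant.

By Lemma 4.1, both $X$ and $X^*$ satisfy the ascending chain condition on sub-bimodules. A strictly descending chain $(X_s)$ in $X$ would give the strictly ascending chain $((X/X_s)^*)$ in $X^*$. So $X$ also satisfies the descending chain condition, and has finite length as a bimodule. Hence $G$ has finite length as a bimodule, and so does $R$. ∎

**Corollary 4.3.** *Let $X_1,\dots,X_\ell$ be the composition factors of the bimodule ${}_RR_R$, listed with multiplicity. Then $X_1^*,\dots,X_\ell^*$ is the same list, up to isomorphism and order. In particular, each $X_s^*$ is a simple bimodule.*

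*Proof.* By Lemma 4.2, the $X_s$ are the composition factors of both $G$ and $G^*$. Dualizing a composition series of $G$ gives a filtration of $G^*$ with the $\ell$ nonzero factors $X_s^*$. Since $G^*$ has length $\ell$, this filtration is a composition series. Now apply the Jordan–Hölder theorem. ∎

## 5. Applications to Faith's conjecture

*Proof of Theorem C.* For a division ring $F$, write $\delta(F)=\dim_{Z(F)}F$. Suppose that $R$ is not QF. We will find a residue division ring $F$ with $\delta(F)=|F|^{\aleph_0}$.

Since $R$ is not right artinian, some bimodule composition factor $X$ has infinite length as a right module. Being simple, $X$ has a single type $(i,j)$. Put $C=D_i$ and $D=D_j$, and let $\kappa$ be the infinite cardinal $\dim X_D$.

Choose a basis vector of the right $D$-space $Pe_j$. This identifies $Pe_j$ with $D$ and, by (4.1), identifies $D_{\pi(j)}$ with $D$ acting by left multiplication. Corollary 4.3 then says that
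$$X^\vee=\operatorname{Hom}(X_D,D_D),\qquad(dgc)(y)=d\,g(cy),$$
is a simple $(D,C)$-bimodule. By (F2), its left dimension over $D$ is $\lambda=|D|^\kappa$. We now bound this dimension from above.

Choose nonzero $x\in X$ and $f\in X^\vee$. They generate $X$ and $X^\vee$ as bimodules. The right $Z(D)$-space $X$ has dimension $\kappa\,\delta(D)$. So there is a set $T\subseteq Z(C)$ with $|T|\le\kappa\,\delta(D)$ such that every $z\in Z(C)$ satisfies a finite relation
$$zx=\sum_kt_kxw_k,\qquad t_k\in T,\quad w_k\in Z(D).$$
The maps $y\mapsto zy$ and $y\mapsto\sum_kt_kyw_k$ are bimodule endomorphisms of $X$. They agree on $x$, so they are equal. For $g\in X^\vee$ and $y\in X$, it follows that
$$(gz)(y)=\sum_kg(t_ky)w_k=\sum_kw_k\,(gt_k)(y).$$
Thus $gz$ lies in the left $D$-span of $gT$.

Let $B$ be a basis of $C$ over $Z(C)$. The elements $fbz$, with $b\in B$ and $z\in Z(C)$, span $X^\vee$ as a left $D$-space. By the previous paragraph, those with $z\in T$ already span it. Hence
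$$\lambda\le\kappa\,\delta(C)\,\delta(D).$$
Since $\aleph_0\le\kappa<\lambda$, there is $F\in\{C,D\}$ with $\delta(F)\ge\lambda$.

Both $C$ and $D$ have cardinality at most $|X|$, and $|X|\le\lambda$. Therefore $\lambda\le\delta(F)\le|F|\le\lambda$. Finally, $\lambda^{\aleph_0}=|D|^{\kappa\cdot\aleph_0}=\lambda$. So
$$\delta(F)=|F|=|F|^{\aleph_0},$$
contrary to the hypothesis.

The special cases follow because $|D|^{\aleph_0}\ge2^{\aleph_0}$, and because a division ring with a polynomial identity is finite-dimensional over its centre (Kaplansky's theorem). ∎

**Remark 5.1.** Theorem C contains the size criteria listed in the introduction. Here $R$ need not be basic.

- If $R/J$ is countable, or the simple modules are countably generated over the centre of $R$, then $\delta(D)\le\aleph_0$ for every residue division ring $D$.
- If $R$ is a $K$-algebra with $\dim_KR/J<|K|$, then $\delta(D)<|K|\le|D|$.
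- By Theorem A(3), $R$ has a finite filtration whose factors are cyclic $R/J$-bimodules. So $|R/J|<|R|$ is possible only when $R$ is finite.

The next construction is a semilocal version of the ring used by Ara, Nicholson and Yousif [ANY] to study local rings with radical cube zero; see also [Ko]. Corollary 4.3 supplies the self-dual bimodule that it requires.

*Proof of Theorem D.* Put $V=X_1\oplus\dots\oplus X_\ell$. By Corollary 4.3, there is an $A$-bimodule isomorphism $\varphi:V\to V^*$. The pairing $\langle v,w\rangle=\varphi(v)(w)$ defines a bimodule map $V\otimes_AV\to P$. Hence $R'=A\oplus V\oplus P$ is an associative ring under
$$(a,v,p)(a',v',p')=\big(aa',\;av'+va',\;ap'+\langle v,v'\rangle+pa'\big).$$
Its radical is $V\oplus P$, which has cube zero, and $R'/J(R')=A$.

Since $A$ is semisimple, $P_A$ is injective. So the coinduced module $\operatorname{Hom}(R'_A,P_A)$, with action $(hu)(u')=h(uu')$, is an injective right $R'$-module. Let $\tau:R'\to P$ be the projection. The map
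$$R'\longrightarrow\operatorname{Hom}(R'_A,P_A),\qquad u\longmapsto\big(u'\mapsto\tau(uu')\big),$$
is right $R'$-linear. It is the direct sum of three maps
$$A\to\operatorname{Hom}(P_A,P_A),\qquad V\to\operatorname{Hom}(V_A,P_A),\qquad P\to\operatorname{Hom}(A_A,P_A).$$
These are (4.1), $\varphi$ and the canonical isomorphism, so all three are bijective. Thus $R'$ is right self-injective.

The modules $A_A$ and $P_A$ have finite length. So $R'$ is right artinian exactly when every $X_s$ has finite length as a right module, that is, exactly when $R$ is right artinian. ∎

## 6. The hypotheses cannot be dropped

**Example 6.1.** *There is a commutative local automorphism-invariant ring with nil radical that is not self-injective.*

Let $W$ be the ring of Hahn series $\sum_{\alpha\ge0}c_\alpha t^\alpha$ over $\mathbb F_2$, with real exponents and well-ordered support. Put $S=W/tW$. Each nonzero element of $S$ is a unit times $t^\alpha$ with $0\le\alpha<1$, and $\operatorname{ann}(t^\alpha)=t^{1-\alpha}S$. So $S$ is local with residue field $\mathbb F_2$, its maximal ideal $\mathfrak m$ is nil, and $\operatorname{ann}(\mathfrak m)=0$.

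It is well known that $S$ is self-injective. Indeed, a nonzero ideal is the union of an ascending sequence of ideals $t^{\alpha_n}S$. A homomorphism from it to $S$ acts on $t^{\alpha_n}S$ as multiplication by some $s_n$, and $s_{n+1}\equiv s_n\pmod{t^{1-\alpha_n}}$. These compatible truncations define one Hahn series, which represents the homomorphism.

Now let
$$R=\{(a,b)\in S\times S:a\equiv b\pmod{\mathfrak m}\}.$$
This ring is local with nil radical $\mathfrak m\times\mathfrak m$. Let $S_1$ and $S_2$ denote $S$ viewed as an $R$-module through the two projections, both of which are surjective.

No nonzero element of $S_1$ is killed by $\mathfrak m\times0$. So a homomorphism from an ideal $I$ of $R$ to $S_1$ vanishes on $I\cap(0\times\mathfrak m)$. It therefore factors through an ideal of $S$, and extends to $R$. Thus $S_1$ is injective over $R$. The same observation gives $\operatorname{Hom}_R(S_2,S_1)=0$, and both statements hold with the indices exchanged.

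Since $\operatorname{ann}(\mathfrak m)=0$, the submodule $\mathfrak m\times\mathfrak m$ is essential in $S\times S$. Hence $E(R)=S\times S\ne R$, with endomorphism ring $S\times S$. Every unit of $S\times S$ lies in $R$, because both its coordinates are congruent to $1$ modulo $\mathfrak m$. So $R$ is automorphism-invariant.

Thus "T-nilpotent" cannot be replaced by "nil" in Theorems A and B(1), and the socle condition is needed in Theorem B(2).

**Example 6.2.** *There is a commutative automorphism-invariant ring that is not self-injective, although it has $J^2=0$, has essential socle, and contains a copy of every simple module.*

Let $E=\mathbb F_2^{\mathbb N}\times\mathbb F_2[\varepsilon]$ with $\varepsilon^2=0$, and put
$$R=\{((a_n),\,c+d\varepsilon)\in E:a_n=c\text{ for almost all }n\}.$$
The coordinate projections onto $\mathbb F_2$ and onto $\mathbb F_2[\varepsilon]$ are the localizations of $R$ at its maximal ideals. These rings are self-injective, hence injective over $R$. So $E$ is an injective $R$-module.

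Let $\eta_n$ be the $n$th coordinate idempotent. The submodule
$$\Sigma=\bigoplus_n\mathbb F_2\eta_n\oplus\mathbb F_2\varepsilon\subseteq R$$
is semisimple and essential in $E$, and it contains each simple module exactly once. Thus $E=E(R)\ne R$ and $\Sigma=\operatorname{Soc}E$. Also $J=\mathbb F_2\varepsilon$.

The simple summands of $\Sigma$ are pairwise nonisomorphic and have two elements each. So every automorphism $g$ of $E_R$ fixes $\Sigma$ pointwise. Then $g(1)-1$ annihilates $\Sigma$, and hence lies in $\mathbb F_2\varepsilon$. Therefore $g(R)=g(1)R\subseteq R$.

Thus semilocality is needed in Theorems A and B(2).
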